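# Isochronous and global centers of polynomial Newton equations quadratic in the velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christopher, Zhang and Zhang proved that a global center of the polynomial equation $\ddot x+h(x)\dot x^2+f(x)\dot x+g(x)=0$, with $h\not\equiv0$, is never isochronous. We remove the hypothesis that the center is global. More generally, we list all linearizable centers of these equations in every degree, with complex coefficients and with $h\equiv0$ allowed. We also replace their recursive test for a global center by one inequality, and find the exact asymptotics of the period at infinity.

## 1. Introduction

Let $f,g,h$ be polynomials and consider the Cherkas system
$$\dot x=y,\qquad \dot y=-g(x)-f(x)y-h(x)y^2. \tag{1}$$
Write $V$ for its vector field and put $H=\int_0^x h$.

### Previous results

Christopher, Zhang and Zhang [1] showed that a polynomial Newton system with a global center has the form (1). For $h\not\equiv0$ they characterized global centers by a case analysis involving formal invariant curves at infinity (their Theorem 3.2). They also proved that a global center is not isochronous (their Theorem 4.1). Their proof studies orbits near infinity, apart from a local argument for the case where $f,g,h$ are all odd.

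For $h\equiv0$, Sabatini [2] found the isochronous family (I) below. Christopher and Devlin [3] characterized analytic isochronous Liénard centers by a functional equation with an unknown involution. Amel'kin [4] published a proof of the conjecture that (I) contains all real polynomial isochronous Liénard centers.

For $h\not\equiv0$, Volokitin and Ivanov [5] excluded transversal *polynomial* commuting fields. This does not exclude isochronicity, which only provides an analytic commuting field. Chouikha and Timoumi [6, Corollary 4] assert non-isochronicity when $h(0)=0$. They write no proof, and refer to [5] and to two results that assume an odd coefficient. I know of no earlier proof without a symmetry or globality assumption.

### New results

An equilibrium is *linearizable* if $V$ is holomorphically conjugate to its linear part near it.

**Theorem 1.** *Let $f,g,h\in\mathbb C[x]$ with $f(0)=g(0)=0$ and $g'(0)=1$. The origin of (1) is linearizable if and only if one of the following holds.*

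* **(I)** *$h=0$, $f=2w+xw'$ and $g=x(1+w^2)$, where $w$ is an odd polynomial, possibly zero.*
* **(II)** *$h=0$ and, for an integer $d\ge3$ and $\xi=1+cx$ with $c\ne0$,*
$$f=\pm i\,\frac{d+1}{d-1}\,(\xi^{d-1}-1),\qquad g=-\frac{(\xi^d-d\xi)(\xi^{d-1}-1)}{c\,(d-1)^2}.$$
* **(III)** *The equation is $\ddot x+x+c(\dot x\pm ix)^2=0$ with $c\neq0$.*

**Corollary.** *A real polynomial system (1) with $h\not\equiv0$ has no isochronous center. Up to translation and scaling of time, the real isochronous centers of (1) are exactly the real members of (I).*

The new content of Theorem 1 is that the list is complete; I claim no priority for the individual equations. The real case with $h\equiv 0$ is the statement of [4], which we do not use. Family (II) shows that this statement fails over $\mathbb C$.

The Corollary does not extend to equations cubic in the velocity. For the classical example $\ddot x+x(1+\dot x)^3=0$, put $A=y/(1+y)$. The small orbits are the circles $x^2+A^2=\text{const}$, and $dt=dx/A-dx$, so they all have period $2\pi$.

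For real coefficients with $h\not\equiv 0$, define
$$\Omega=g'+gh-\frac{gf'}{f}-\frac{f^2}{4},\qquad L_\pm=\lim_{x\to\pm\infty}\frac{H^2\,\Omega}{f^2}\in[-\infty,+\infty].$$
If $f\equiv0$, put $\Omega=g'+gh$ and $L_\pm=+\infty$.

**Theorem 2.** *Let (1) be real, with $h\not\equiv0$ and a center, possibly degenerate, at the origin. The center is global if and only if*

* *(a) $xg(x)>0$ for $x\ne0$;*
* *(b) $h$ has odd degree and positive leading coefficient;*
* *(c) $\min(L_+,L_-)>1/16$.*

Unlike [1, Theorem 3.2], this requires no formal curves and no distinction between types of center. Under (c) we have $L_+=L_-=:L$.

**Theorem 3.** *For a global center with $h\not\equiv0$, let $T(a)$ be the time that the orbit through $(a,0)$ spends in the half-plane $ax>0$ during one revolution. As $a\to\pm\infty$,*
$$T(a)\sim\frac{\pi}{\sqrt{\Omega(a)}}\quad\text{if }L=\infty,\qquad T(a)\sim\Big|\int_{\beta a}^{a}\frac{f}{2g}\,dx\Big|\quad\text{if }L<\infty,$$
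*where $\beta=\exp\big(-2\pi/((\deg H)\sqrt{16L-1})\big)$. The period tends at infinity to $0$, to a positive constant, or to $\infty$, according as the degree of $\Omega$ at infinity is positive, zero or negative. All three cases occur.*

Sections 2–6 prove Theorem 1. The main idea is that the functional equation of [3] forces certain transcendental quantities to be algebraic over $\mathbb C(x,z)$, where $z$ is the unknown involution. We can then compare poles whether or not $z$ is algebraic.

## 2. A necessary condition

In Sections 2–5 the origin is linearizable and normalized as in Theorem 1. Put
$$u=\int_0^xe^H,\qquad F=\int_0^xfe^H,\qquad G=\int_0^xge^{2H}.$$
Let $z=-x+O(x^2)$ be the germ with $G(z)=G(x)$, and put $s=\frac12(u(x)-u(z))=x+O(x^2)$.

The next statement is the Christopher–Devlin condition [3]; see also [6, Theorem B]. We give a proof valid over $\mathbb C$.

**Proposition 4.** *We have $F(z)=F(x)$, and the holomorphic germ $w=s^{-2}\int_0^x s\,dF$ satisfies*
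$$dF=2w\,ds+s\,dw,\qquad dG=s(1+w^2)\,ds. \tag{2}$$

*Proof.* Use the coordinates $X=\sqrt{2G}=x+\cdots$ and $v=e^Hy+F$. The involution $z$ becomes $X\mapsto-X$. Writing $u=U(X)$ and $F=\Phi(X)=O(X^2)$, we have
$$V=V_0/U'(X),\qquad V_0=(v-\Phi)\partial_X-X\partial_v .$$
Set $X=\rho\sin\theta$, $v=\rho\cos\theta$ and $\Theta=1-\Phi\cos\theta/\rho$. For small $\delta>0$, let $\rho(\theta)=\delta+O(\delta^2)$ be the complex-valued solution of
$$d\rho/d\theta=-\Phi\sin\theta/\Theta,\qquad\rho(0)=\delta,\qquad -\pi\le\theta\le\pi .$$
It defines a path $\gamma$ along which $d\varphi=(V_0\varphi)\,d\theta/\Theta$ for every holomorphic $\varphi$.

Take linearizing coordinates $A_\pm=v\pm iX+\cdots$ with $VA_\pm=\pm iA_\pm$. The product $A_+A_-$ is constant on $\gamma$. Both ends of $\gamma$ have $X=0$ and $v=-\delta+O(\delta^2)$, so they coincide. Integrating $dA_+/A_+$ gives
$$\int_\gamma U'(X)\,d\theta/\Theta=2\pi. \tag{3}$$

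Split $\Phi=\Phi_e+\Phi_o$ into even and odd parts. The equation $d(X^2)/dv=-2(v-\Phi_e)$ is regular in $(X^2,v)$. It therefore has a first integral $I=X^2+v^2+\cdots$, and $V_0I=-\Phi_o\,\partial_XI$. If $\Phi_o=cX^{2j+1}+\cdots$ with $c\neq0$, then
$$0=\int_\gamma dI=-2c\,\delta^{2j+2}\Big(\int_{-\pi}^\pi\sin^{2j+2}\theta\,d\theta+o(1)\Big),$$
which is impossible. So $\Phi$ is even, that is, $F(z)=F(x)$. Hence $w$ is an odd holomorphic function of $s$, and the first identity in (2) follows from its definition.

Now $\rho$ and $\Theta$ are even in $\theta$, while $X$ is odd. So (3) remains true when $U$ is replaced by its odd part $s$. Thus $\gamma$ has period $2\pi$ for the field $\hat V=V_0/s'(X)$. Put
$$E=dG/ds-s(1+w^2),\qquad \eta=v-\Phi+sw,\qquad\Lambda_\pm=\eta\pm is .$$
Then $\hat Vs=\eta-ws$ and $\hat V\eta=-s-E-w\eta$, so
$$\hat V\Lambda_\pm=(\pm i-w)\Lambda_\pm-E,\qquad \hat V\log\frac{\Lambda_+}{\Lambda_-}=2i+\frac{2isE}{s^2+\eta^2}.$$
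The logarithm increases by $4\pi i$ along $\gamma$. Hence $sE/(s^2+\eta^2)$ has zero integral over one period. The function $E$ is odd in $s$. If $E=cs^{2j+1}+\cdots$ with $c\ne0$, that integral is $c\,\delta^{2j}(\int\sin^{2j+2}\theta\,d\theta+o(1))\neq0$. Therefore $E=0$. ∎

## 3. Algebraic relations

We work in the field of meromorphic germs at $x=0$. Put $x_1=x$, $x_2=z$, $k=g'+gh$, and
$$\alpha_j=\frac{du(x_j)}{ds},\qquad \phi=\frac{dF}{ds},\qquad D=s(1+w^2)\frac d{ds}.$$
Since $F$ and $G$ are invariant under $z$, for $j=1,2$ we have
$$\alpha_1-\alpha_2=2,\qquad \phi=f(x_j)\alpha_j,\qquad s(1+w^2)=g(x_j)e^{H(x_j)}\alpha_j. \tag{4}$$
Together with (2), this gives
$$Dx_j=\alpha_j^2\,g(x_j),\qquad Dw=(1+w^2)(\phi-2w). \tag{5}$$
The logarithmic $D$-derivative of the last identity in (4) is
$$N:=1+2w\phi-3w^2=k(x_j)\alpha_j^2+\frac{D\alpha_j}{\alpha_j}. \tag{6}$$

**Lemma 5.** *The germs $\alpha_1,\alpha_2,w$ are algebraic over $\mathbb C(x,z)$.*

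*Proof.* If $f\equiv0$, then $w=0$ and $N=1$. Since $D\alpha_1=D\alpha_2$, (6) gives
$$k(x)\alpha_1^3-k(z)(\alpha_1-2)^3=2. \tag{7}$$
This equation for $\alpha_1$ is nontrivial, because the coefficient of $\alpha_1^2$ is $6k(z)\neq0$.

If $f\not\equiv0$, then (4) gives $f(x)\ne f(z)$ and
$$\alpha_1=\frac{2f(z)}{f(z)-f(x)},\qquad\alpha_2=\frac{2f(x)}{f(z)-f(x)}. \tag{8}$$
By (5), $D$ preserves $\mathbb C(x,z)$. So (6) is a quadratic equation for $w$ over this field. ∎

## 4. Necessity when $h\not\equiv0$

Here $\deg k=\deg g+\deg h\ge1$.

### Step 1: $x$ and $z$ are algebraically independent

Suppose not. By Lemma 5, $\mathbb C(x,z,\alpha_1,w)$ is the function field of a compact Riemann surface. By (4) it contains the nonzero functions
$$\xi_j=s\,e^{-H(x_j)}=\frac{\alpha_j\,g(x_j)}{1+w^2}.$$
The differential $d(H(x)-H(z))=d\log(\xi_2/\xi_1)$ has at most simple poles. Hence $H(x)-H(z)$ has no poles. It is therefore constant, and equal to its value $0$ at $x=0$.

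It follows that $x$ and $z$ have the same poles with the same orders. Also $\deg H\ge2$, since $z\ne x$. Moreover,
$$d\xi_1+\xi_1\,dH(x)=e^{-H(x)}ds=\tfrac12(dx-dz).$$

At a point where $x$ is finite, $\xi_1$ has no pole, since otherwise $d\xi_1$ would have a pole of higher order than the other terms.

At a pole of $x$ of order $e$, the function $\xi_1$ vanishes. Indeed, if it had order $-j\le0$, then $\xi_1\,dH(x)$ would have a pole of order $j+e\deg H+1$. The other terms have poles of order at most $\max(j,e)+1$.

So $\xi_1$ has a zero and no poles. Hence $\xi_1\equiv0$, a contradiction.

From now on $\mathbb C(x,z)$ is a rational function field in two variables. Derivations extend uniquely to algebraic extensions, so on $\mathbb C(x,z,\alpha_1,w)$ we have
$$D=\alpha_1^2g(x)\,\partial_x+\alpha_2^2g(z)\,\partial_z. \tag{9}$$
For the same reason, when we embed this field in an algebraically closed field of Puiseux series, $\partial_x$ and $\partial_z$ act term by term.

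### Step 2: $f\not\equiv0$

Suppose $f\equiv0$. Put $z=\lambda x$ and expand in Puiseux series in $1/x$ over $\overline{\mathbb C(\lambda)}$. Write $\deg$ for the highest exponent of $x$. The operators $x\partial_x$ and $z\partial_z$ do not increase it.

If $\deg\alpha_1>0$, the left side of (7) has degree $\deg k+3\deg\alpha_1$, since $1-\lambda^{\deg k}\ne0$. If $\deg\alpha_1<0$, it has degree $\deg k$. Both are impossible. So $\deg\alpha_1=0$ and $\deg\alpha_2\le0$.

By (9), $\deg D\alpha_1\le\deg g-1$. But by (6), $D\alpha_1=\alpha_1-k(x)\alpha_1^3$ has degree $\deg k\ge\deg g$. This is a contradiction.

### Step 3: the equation is (III)

Let $m=\deg f\ge1$ and $R=(k-gf'/f)/f^2$. By (4)–(6),
$$D\phi/\phi=N-R(x_j)\phi^2\qquad(j=1,2).$$
Thus $R(x)=R(z)$, and $R$ is constant by Step 1. Since $k-gf'/f\sim gh$ at infinity,
$$\deg k=\deg g+\deg h=2m,\qquad R=\lim_{x\to\infty}gh/f^2. \tag{10}$$

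Now expand in Puiseux series in $1/z$ over $\overline{\mathbb C(x)}$, and write $o(1)$ for terms of negative degree in $z$. By (8) and (10), $\alpha_1=2+o(1)$, $\phi=2f(x)+o(1)$, and $\alpha_2^2g(z)$ has degree at most $0$. So (9) gives
$$D\big(\varphi(x)+o(1)\big)=4g(x)\varphi'(x)+o(1)$$
for every algebraic function $\varphi$.

By (6), $N=4k(x)+o(1)$, and hence $w=W(x)+o(1)$ for an algebraic function $W$. The constant terms of (6) and (5) are
$$4k=1+4fW-3W^2,\qquad 2gW'=(1+W^2)(f-W). \tag{11}$$
The function $W$ is nonconstant, since $\deg k>\deg f$. By (11), $\xi=2g/(1+W^2)$ satisfies
$$\xi'+h\xi=\frac{2k-2W(f-W)}{1+W^2}=\frac12 .$$
Solutions of this linear equation are entire, and entire algebraic functions are polynomials. Comparing degrees shows that $h$ and $\xi=1/(2h)$ are constant.

After scaling $x$, we may assume $h=1/2$. Then $2g=1+W^2$, and (11) gives $W'+W=f$. So $W$ is also a polynomial, of degree $m$, and $R=1/4$ by (10). Substituting into $k-gf'/f=f^2/4$ gives
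$$2(1+W^2)W''=(W-W')(1+W'^2).$$
If $m\ge2$, the leading coefficients give $2m(m-1)=m^2$, so $m=2$. Then $W$ is even about some point. The left side is even about that point, while the right side has the nonzero odd part $-W'(1+W'^2)$. This is impossible.

Hence $m=1$ and $W'=\pm i$. Since $f(0)=0$, we get $f=\pm ix$, $W=\pm i(x-1)$ and $g=x-x^2/2$. This is (III) with $c=1/2$. Undoing the scaling gives (III) in general.

## 5. Necessity when $h\equiv0$

Now $s=(x-z)/2$, and $F,G$ are polynomials. Following Christopher [7], consider the field of rational functions $\varphi$ with $\varphi(z)=\varphi(x)$. It contains the nonconstant polynomial $G$. By the polynomial form of Lüroth's theorem, it equals $\mathbb C(r)$ for a polynomial $r$, and $F,G\in\mathbb C[r]$.

From $r(z)=r(x)$ and $G''(0)=1$ we get $r'(0)=0\ne r''(0)$. Let $d=\deg r$. If $d=2$, then $z=-x$ and $s=x$, and (2) gives (I).

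Assume $d\ge3$. Translate $x$ and normalize $r$ so that $r=x^d+O(x^{d-2})$ at infinity and $r(0)=0$. The equilibrium is now at a nondegenerate critical point $x_0$ of $r$.

Let $\chi(t)=t+\sum_{j\ge1}a_jt^{-j}$ be the series with $r(\chi(t))=t^d$, and let $C_d$ be the group of $d$-th roots of unity. The roots of $r(Z)=t^d$ are $\chi_\omega=\chi(\omega t)$ for $\omega\in C_d$. Let $\Pi(x,Z)$ be the irreducible factor of $r(Z)-r(x)$ with $\Pi(x,z)=0$, and put
$$\Sigma=\{\zeta\in C_d:\Pi(\chi_1,\chi_\zeta)=0\}.$$
This set is nonempty and does not contain $1$. Each $\zeta\in\Sigma$ gives an embedding $\mathbb C(x,z)\to\mathbb C((1/t))$ with $x\mapsto\chi_1$ and $z\mapsto\chi_\zeta$, compatible with $d/dx$.

### Step 1: $\Sigma$ generates $C_d$

Suppose it generates $C_e$. Join $\chi_\omega$ to $\chi_{\omega'}$ when $\Pi(\chi_\omega,\chi_{\omega'})=0$, that is, when $\omega'/\omega\in\Sigma$. The components of this graph correspond to the cosets of $C_e$.

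The Galois group of $r(Z)-t^d$ over $\mathbb C(t^d)$ acts on the graph, and the stabilizer of $\chi_1$ preserves the component of $\chi_1$. Hence $\prod_{\omega\in C_e}\chi_\omega=\varphi(\chi_1)$ for a rational function $\varphi$.

The product is invariant under $t\mapsto\zeta t$ for $\zeta\in\Sigma$. So $\varphi(z)=\varphi(x)$, and $\varphi\in\mathbb C(r)$. The product is therefore a rational function of $t^d$. Its leading exponent is $e$, so $e=d$.

### Step 2: the form of $r$

Fix $\zeta\in\Sigma$. Then
$$2s=(1-\zeta)t+\sum_{j\ge1}a_j(1-\zeta^{-j})t^{-j}. \tag{12}$$
If $f\equiv0$, then $G=s^2/2$ has degree $2$, contrary to $G\in\mathbb C[t^d]$. So $F=F_0t^n+\cdots$, where $F_0\neq0$ and $n$ is a positive multiple of $d$.

Let $M(x)=\int_0^x xf\,dx$. Since $dF=f(x)\,dx=f(z)\,dz$, we have $s^2w=\frac12(M(x)-M(z))$. Thus
$$p:=sw=\frac{M(x)-M(z)}{x-z}=p_0t^n\Big(1+\sum_{j\ge1}\pi_jt^{-j}\Big),\qquad p_0=\frac{nF_0}{n+1}.$$
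Put $\vartheta=t\,d/dt$ and $\lambda=\vartheta s/s=1+\sum_{j\ge1}\lambda_jt^{-j}$. Then (2) reads
$$\vartheta F=\vartheta p+\lambda p,\qquad\vartheta G=\lambda(s^2+p^2). \tag{13}$$
Both left sides are polynomials in $t^d$.

Let $J=\min(d,n-1)$ and $1\le j<J$. Suppose that $\pi_l=\lambda_l=0$ for $1\le l<j$. The coefficients of $t^{n-j}$ and $t^{2n-j}$ in the two equations (13) give
$$(n+1-j)\pi_j+\lambda_j=0,\qquad2\pi_j+\lambda_j=0.$$
Since $j\ne n-1$, we get $\pi_j=\lambda_j=0$. By induction, $2s=(1-\zeta)t\,(1+O(t^{-J}))$.

So by (12), $a_j(1-\zeta^{-j})=0$ for all $j\le J-2$ and all $\zeta\in\Sigma$. By Step 1, these $a_j$ vanish. Hence $\chi=t(1+O(t^{-J}))$ and $r=x^d+O(x^{d-J})$.

The polynomial $x^d$ has no nondegenerate critical point, so $J\neq d$. Therefore $n=d$ and $r=x^d+bx$ with $b\ne0$. In particular $x_0\ne0$. After scaling $x$ and $r$, we may assume that
$$x_0=1,\qquad r=x^d-d\,x .$$

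### Step 3: the form of $G$

With this normalization, (13) gives $\vartheta G=p_0^2t^{2d}+b_1t^d$ for a constant $b_1$.

Choose $\omega\neq1$ with $\omega^{d-1}=1$. Then $r(\omega x)=\omega r(x)$, so $\chi(\omega t)=\omega\chi(t)$. Also $M(\omega x)=\omega^2M(x)$, because $f=F_0r'$. The substitution $t\mapsto\omega t$ therefore multiplies $s$ and $p$ by $\omega$ and fixes $\lambda$. By (13) it multiplies $\vartheta G$ by $\omega^2$. Since it multiplies $t^d$ by $\omega$, we get $b_1=0$. Thus
$$f=(d+1)p_0(x^{d-1}-1),\qquad g=p_0^2(x^d-d\,x)(x^{d-1}-1). \tag{14}$$
The condition $g'(1)=1$ gives $p_0=\pm i/(d-1)$. Undoing the affine change of $x$ gives (II).

## 6. Sufficiency, and the real case

**Family (I).** The functions $\Lambda_\pm=y+xw\pm ix$ satisfy $V\Lambda_\pm=(\pm i-w)\Lambda_\pm$. In the variables $(x^2,y)$, the field $V/x$ is holomorphic and nonzero at the origin, and $w/x$ is holomorphic. By the flow-box theorem there is a holomorphic germ $S$ with $VS=w$. Then $e^S\Lambda_\pm$ are linearizing coordinates.

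**Family (II).** After an affine change of $x$ and a complex scaling of time, we have (14) with $p_0=1$, at the point $(1,0)$. Put
$$P_1=y+x^d-d\,x,\qquad P_2=d\,y+x^d-d\,x,\qquad P_3=y+x^d-x.$$
Direct differentiation gives
$$VP_1=(1-x^{d-1})P_1,\qquad VP_2=d\,(1-x^{d-1})P_2,\qquad VP_3=(d-x^{d-1})P_3 .$$
At $(1,0)$ we have $P_1=P_2=1-d$ and $P_3=0$. So $A=P_3/P_1$ vanishes there with nonzero differential, and $VA=(d-1)A$.

The first integral $I=P_2/P_1^d$ equals $I_0=(1-d)^{1-d}$ on $P_3=0$. Hence $B=(I-I_0)/A$ is holomorphic and $VB=-(d-1)B$. In particular $B(1,0)=0$. At $(1,0)$ we have $\partial_y^2\log I=-d/(d-1)\neq0$, so $B$ has nonzero differential there. The differentials of $A$ and $B$ belong to different eigenvalues, so $A,B$ are linearizing coordinates.

**Family (III).** By time reversal, take the upper sign. Put $p_\pm=y\pm ix$, so that $Vp_\pm=\pm ip_\pm-cp_+^2$. Then $A=p_+/(1+icp_+)$ satisfies $VA=iA$. Write $cp_+^2=\sum_{j\ge2}b_jA^j$. The convergent series
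$$B=p_-+\sum_{j\ge2}\frac{b_jA^j}{i(j+1)}$$
satisfies $VB=-iB$. This completes the proof of Theorem 1. ∎

**Proof of the Corollary.** An isochronous center of a real analytic field is nondegenerate [8, Theorem 2.2]. A nondegenerate analytic center is isochronous if and only if it is analytically linearizable (Poincaré; see [9]). So Theorem 1 applies after a translation and a real scaling of time.

In (III), $h=c$ and $f=\pm2icx$ are not both real. In (II), $f'(0)=\pm i(d+1)c$ and $f''(0)/f'(0)=(d-2)c$ are not both real. Only (I) remains. ∎

## 7. Proof of Theorem 2

From now on the coefficients are real and $h\not\equiv0$. Call a nowhere vanishing solution of $yy'+hy^2+fy+g=0$ on a half-line $[x_0,\infty)$ an *escaping solution*. The function $Y=e^Hy$ satisfies
$$Y'=-fe^H-ge^{2H}/Y. \tag{15}$$
In particular, $y$ cannot become unbounded over a bounded interval of $x$.

The constant $1/16$ below is the one known from the oscillation theory of nonlinear Euler equations; compare Sugie and Kita [10].

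**Lemma 6.** *Suppose $g>0$ for large $x$. There is no escaping solution if and only if $h$ has positive leading coefficient and $L_+>1/16$.*

*Proof.* If the leading coefficient of $h$ is negative, then $fe^H$ and $ge^{2H}$ are integrable at $+\infty$. A solution of (15) with large initial value stays above $1$, and so escapes.

Assume it is positive. If $f\equiv0$, then $Y^2/2+G$ is constant and $G\to\infty$, so nothing escapes. Otherwise, by time reversal, assume $f>0$ for large $x$. Put
$$q=\frac gf,\qquad \varepsilon=\frac\Omega{f^2},\qquad R=\frac{q'+hq}f=\frac14+\varepsilon,\qquad\tau=H+\log q,\qquad\mu=-\frac qy .$$
For large $x$ we have $R>0$ and $\tau'=Rf/q>0$, and $\tau\sim H$. Along orbits,
$$\dot\mu=-f\,\big((\mu-\tfrac12)^2+\varepsilon\big),\qquad\frac{d\mu}{d\tau}=\frac\mu R\big((\mu-\tfrac12)^2+\varepsilon\big). \tag{16}$$
For $\psi=\tau(\frac12-\mu)$, the second equation becomes
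$$\tau\frac{d\psi}{d\tau}=\psi-\frac\mu R(\psi^2+\tau^2\varepsilon). \tag{17}$$
Escaping solutions correspond to nonzero solutions $\mu(\tau)$ on a half-line.

*Case $L_+>1/16$.* Suppose such a solution exists. Eventually $\varepsilon>0$, so $|\mu|$ increases. Thus $\mu$ and $\varepsilon$ have limits, possibly infinite.

Unless $\mu\to\frac12$ and $\varepsilon\to0$, there is $c>0$ such that $(\mu-\frac12)^2+\varepsilon\ge c(\mu^2+R)$ eventually. Then $|\mu|$ grows at least exponentially in $\tau$, so eventually $|\mu|\ge R$. This gives $d|\mu|/d\tau\ge c\mu^2$, which forces blow-up at finite $\tau$.

Hence $\mu\uparrow\frac12$, $R\to\frac14$ and $\psi>0$. By (17),
$$\tau\frac{d\psi}{d\tau}\le\frac R{4\mu}-\frac\mu R\tau^2\varepsilon\longrightarrow\frac18-2L_+<0 .$$
So $\psi\to-\infty$, a contradiction.

*Case $L_+\le1/16$.* It suffices to find a positive supersolution $\bar\mu$ of the second equation in (16). A solution starting between $0$ and $\bar\mu$ then stays between them, and escapes.

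If eventually $\varepsilon\le0$, take $\bar\mu=\frac12$. Otherwise eventually $\varepsilon>0$. Since $H^2\varepsilon$ is rational, $\tau^2\varepsilon\le\frac1{16}+O(\log x/x)$. Take $\bar\mu=\frac12-\bar\psi/\tau$ with $\bar\psi=\frac14+\frac1{4\log\tau}$. Then $\bar\mu/R\le2$, and for large $x$,
$$\bar\psi-\frac{\bar\mu}R(\bar\psi^2+\tau^2\varepsilon)\ge-\frac1{8\log^2\tau}-O\Big(\frac{\log x}x\Big)>-\frac1{4\log^2\tau}=\tau\frac{d\bar\psi}{d\tau}.$$
So $\bar\mu$ is a supersolution. ∎

The change $(x,y)\mapsto(-x,-y)$ replaces $f,g,h$ by $f(-x),-g(-x),-h(-x)$ and exchanges $L_+$ with $L_-$. So, given (a), conditions (b) and (c) say exactly that no solution escapes to $x=+\infty$ or $x=-\infty$.

Suppose the center is global. Then $g(x)\ne0$ for $x\neq0$, and the sign of $\ddot x$ at the extreme points of a closed orbit gives (a). No solution escapes, so (b) and (c) hold.

Conversely, assume (a)–(c). Suppose a forward orbit stays in an open quadrant. Then $x$ is monotone along it, and bounded by Lemma 6. By (15), $y$ is bounded too. The limit set is a compact invariant subset of a vertical line, so it is the origin. This is impossible for a center.

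Hence every nonconstant orbit crosses the four quadrants in turn. The return map of the positive $y$-axis is defined and analytic on $(0,\infty)$. It is the identity near $0$, and therefore everywhere. ∎

**Example.** Let $h=2x$, $f=8x^5+16x^3+bx$ and $g=(1+x^4)f$, with $b>0$. The coefficients are odd, so the origin is a center by reversibility. Here $L_\pm=(8-b)/32$. The center is global exactly when $b<6$.

## 8. Proof of Theorem 3

By symmetry it suffices to let $a\to+\infty$. First suppose $f\not\equiv0$, and keep the notation of Lemma 6. Fix $x_0>0$ such that $f,q,\varepsilon,\tau$ are positive on $[x_0,\infty)$.

By (16), as $x$ goes from $x_0$ to $a$ and back, $\mu$ decreases from a negative value to $-\infty$, and then from $+\infty$ to a positive value. Fix a large integer $\ell$. Let $\Gamma$ be the arc of this excursion on which $|\mu|\ge a^{-\ell}$. We show below that $x\asymp a$ on $\Gamma$, so that both ends of $\Gamma$ have $|\mu|=a^{-\ell}$.

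Outside $\Gamma$ we then have $|y|\ge a^\ell q(x)$ for $x\ge x_0$. By (15), also $|y|\ge c\,a^\ell$ for $0\le x\le x_0$. The time spent outside $\Gamma$ is thus $O(a^{C-\ell})$ with $C$ independent of $\ell$, which is negligible for large $\ell$.

**Case $L=\infty$.** As long as $x\ge a/2$, we have $R\asymp R(a)$ and $\varepsilon\asymp\varepsilon(a)$. By (16), the variation of $\tau$ on this part of $\Gamma$ is at most a constant times
$$\int_{|\mu|\ge a^{-\ell}}\frac{R(a)\,d\mu}{|\mu|\,\big((\mu-\frac12)^2+\varepsilon(a)\big)}=O\big(\log a+\varepsilon(a)^{-1/2}\big)=o(H(a)).$$
Here the interval $[\frac14,\frac34]$ contributes $O(1+\varepsilon(a)^{-1/2})$. Elsewhere we use $(\mu-\frac12)^2+\varepsilon\ge c(\mu^2+R)$.

By continuity, $x\sim a$ uniformly on $\Gamma$. The first equation in (16) now gives
$$T(a)\sim\int_{\mathbb R}\frac{d\mu}{f(a)\big((\mu-\frac12)^2+\varepsilon(a)\big)}=\frac\pi{\sqrt{\Omega(a)}}.$$

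If $f\equiv0$, use $q=g$ in the definitions of $\mu$ and $\tau$. Then $\dot\mu=-(\mu^2+\Omega)$ and $d\mu/d\tau=\mu(\mu^2+\Omega)/\Omega$. The variation of $\tau$ on $\Gamma$ is $O(\log a)$, and the same argument gives the same formula.

**Case $L<\infty$.** Now $R\to\frac14$. Let $\Gamma_0\subset\Gamma$ be the arc on which $|\mu-\frac12|\le1/\log a$. By (16), $\tau$ varies by $O(\log a)$ on $\Gamma\setminus\Gamma_0$. So $\Gamma_0$ begins with $\tau\sim H(a)$ and $\psi\to-\infty$.

Put $\kappa=\beta^{\deg H}$. On $\Gamma_0$, as long as $\tau\ge\kappa H(a)/2$, equation (17) gives uniformly
$$\frac{d\log\tau}{d\psi}=-\frac{1+o(1)}{2\psi^2-\psi+2L}.$$
Moreover,
$$\int_{\mathbb R}\frac{d\psi}{2\psi^2-\psi+2L}=\frac{2\pi}{\sqrt{16L-1}}=\log\frac1\kappa .$$
Hence $\tau$ stays above $\kappa H(a)/2$ on all of $\Gamma_0$. The arc ends with $\psi\to+\infty$ and $\tau\sim\kappa H(a)$, that is, with $x\sim\beta a$. The time spent on $\Gamma_0$ is
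$$\int_{\Gamma_0}\frac{\mu\,|dx|}q\sim\int_{\beta a}^a\frac f{2g}\,dx\asymp\frac{H(a)}{f(a)}\asymp\Omega(a)^{-1/2},$$
where we used $gh/f^2\to\frac14$. By (16), the time on $\Gamma\setminus\Gamma_0$ is $O(\log a/f(a))$, which is negligible.

In both cases $T(a)\sim C|a|^{-(\deg\Omega)/2}$ with $C>0$. The period of an orbit is $T(a_+)+T(a_-)$, where $a_\pm$ are its extreme abscissas. This gives the three possible limits.

**All three cases occur.** For an integer $j\ge1$, put $\sigma=x^2+j$ and
$$g=2x(x^2+1)\sigma,\qquad f=4x(x^2+1)(\sigma^j+1),\qquad h=2x\,\frac{(x^2+1)(\sigma^j+1)^2+j-1}\sigma .$$
These are odd polynomials and $g'(0)>0$, so the origin is a center. Using $\Omega=g\,(q'/q+h)-f^2/4$, we find
$$\Omega=\frac{4jx^2(x^2+1)}{\sigma^j+1},\qquad\deg\frac{H^2\Omega}{f^2}=2j+2 .$$
So $L=\infty$, and the center is global by Theorem 2. The period tends to $0$ for $j=1$, to $\pi/\sqrt2$ for $j=2$, and to $\infty$ for $j\ge3$. ∎

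## References

1. C. Christopher, J. Zhang, W. Zhang, *Global center of polynomial Newton system and its non-isochronicity*, arXiv:2602.07315 (2026).
2. M. Sabatini, *On the period function of Liénard systems*, J. Differential Equations 152 (1999), 467–487.
3. C. Christopher, J. Devlin, *On the classification of Liénard systems with amplitude-independent periods*, J. Differential Equations 200 (2004), 1–17.
4. V. V. Amel'kin, *Positive solution of one conjecture in the theory of polynomial isochronous centers of Liénard systems* (Russian), Differ. Uravn. 57 (2021), no. 2, 147–152.
5. E. P. Volokitin, V. V. Ivanov, *Isochronicity and commutation of polynomial vector fields*, Siberian Math. J. 40 (1999), 23–38.
6. A. R. Chouikha, M. Timoumi, *On the period function of Newtonian systems*, arXiv:1302.6400 (2013).
7. C. Christopher, *An algebraic approach to the classification of centers in polynomial Liénard systems*, J. Math. Anal. Appl. 229 (1999), 319–329.
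8. C. Christopher, J. Devlin, *Isochronous centers in planar polynomial systems*, SIAM J. Math. Anal. 28 (1997), 162–177.
9. J. Chavarriga, M. Sabatini, *A survey of isochronous centers*, Qual. Theory Dyn. Syst. 1 (1999), 1–70.
10. J. Sugie, K. Kita, *Oscillation criteria for second order nonlinear differential equations of Euler type*, J. Math. Anal. Appl. 253 (2001), 414–439.
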